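\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Bures Distance For Tensor Powers\\ Of Completely Positive Maps}
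\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For states, the quantity $1-\beta^2/2$, where $\beta$ is the Bures distance, is multiplicative under tensor products. For completely positive maps it is not. We find its exact exponential rate along the tensor powers of any two unital completely positive maps from a $C^*$-algebra into $M_d$. The rate is the value of an extremal problem on a single copy of $M_d$. The proof rests on an approximation theorem which describes states on tensor powers of $M_d$ at the exponential scale. We also obtain one-copy formulas for the regularized Petz and sandwiched R\'enyi divergences of quantum channels at orders below one. All these rates are shown to be computable for generic pairs of channels. Finally, we decide when the decay is faster than exponential, and work out two examples.
\end{abstract}

\section{Preliminaries}
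\subsection{Introduction}
The Bures distance $\beta$ between two states is the least distance between vectors implementing them in one representation. The fidelity $F=1-\beta^2/2$ is multiplicative under tensor products, and D.~Bures \cite{Bu} used this to extend Kakutani's theorem on product measures. D.~Kretschmann, D.~Schlingemann and R.~F.~Werner \cite{KSW} carried the distance over to completely positive (CP) maps. B.~V.~R.~Bhat and K.~Sumesh \cite{BS} developed the theory with Hilbert modules, and computed $\beta(\vp_1,\vp_2)$ from a set $M(\vp_1,\vp_2)$ of inner products lying in the range algebra.

Multiplicativity is lost in this passage. Two distinct automorphisms of $M_d$ may be very close, and yet some tensor powers of them have fidelity zero \cite{Ac}. What takes its place? For unital CP-maps $\vp_1,\vp_2:\A\to M_d$ the limit
\begin{equation*}
 F_\infty(\vp_1,\vp_2):=\lim_{n\to\infty}\Big(1-\tfrac12\,\beta(\vp_1^{\otimes n},\vp_2^{\otimes n})^2\Big)^{1/n}
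\end{equation*}
exists, and the problem is to find it without passing to tensor powers.

In quantum information theory $-2\log F_\infty$ is the regularized sandwiched R\'enyi divergence of order $\frac12$ of two channels. At orders greater than one these divergences were shown to be computable by H.~Fawzi and O.~Fawzi \cite{FF}. Their continuity at order one was proved recently \cite{GJL,SS,WY,ZW}, and computation at order one is treated in \cite{XF}. Below order one the problem changes character, because a good input state is one which produces exponentially fine cancellation. There are one-copy lower bounds for $F_\infty$ \cite{KW,SHW}, and there is work on when the fidelity vanishes for some finite $n$ \cite{DGLL,BLK}. We know of no earlier formula for $F_\infty$, and of no earlier procedure for computing it with a guaranteed error.

Call a function $h:M_d\to[0,\infty)$ a \emph{Schwarz gauge} if $\log h$ is plurisubharmonic and
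\begin{equation*}
 h(1)=1,\qquad h(\lambda z)=|\lambda|h(z),\qquad h(z^*)=h(z),\qquad h(\ip{a,b})^2\le h(\ip{a,a})\,h(\ip{b,b}),
\end{equation*}
the last for all vectors $a,b$ in a Hilbert $M_d$-module. Our main result (Theorem \ref{main}) is that, for every pair of unital CP-maps into $M_d$,
\begin{equation*}
 F_\infty(\vp_1,\vp_2)=\inf_h\ \max_{z\in M(\vp_1,\vp_2)}h(z),
\end{equation*}
where $h$ runs over the Schwarz gauges. This is a linear program for the function $\log h$ on one copy of $M_d$.

A state $\omega$ on $M_d^{\otimes n}$ gives the Schwarz gauge $|\omega(z^{\otimes n})|^{1/n}$. The heart of the paper is the converse, proved in Section 2: every Schwarz gauge can be approximated by these. For diagonal $2\times2$ matrices this is essentially the theorem of W.~Bergweiler and A.~Eremenko \cite{BE} on polynomials with positive coefficients, which suggested both the statement and the plan of the proof. Our construction uses the Cousin problem as in H.~Rossi's work on local peak sets \cite{Ro}, and then a positivity theorem of D.~Catlin and J.~D'Angelo \cite{CD}.

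In Section 3 we prove the formula and give examples. We also deduce that $F_\infty>0$ exactly when $M(\vp_1,\vp_2)$ contains a positive invertible matrix. Section 4 gives one-copy formulas for the regularized Petz divergences of orders in $(0,1)$ and sandwiched divergences of orders in $[\frac12,1)$. In the last Section we show that all these numbers are computable when $M(\vp_1,\vp_2)$ spans $M_d$. This holds, for instance, if one of the two channels has full Kraus rank. Only tensor powers are considered here, that is, parallel and not adaptive use of the channels.

\subsection{Intertwiners and Bures distance}
We assume $d\ge2$. We write $\tau$ for the normalized trace on $M_d$, $\norm z$ for the operator norm, and $\norm z_\tau=\tau(z^*z)^{1/2}$.

Let $\A$ be a unital $C^*$-algebra and let $\vp_1,\vp_2:\A\to M_d$ be unital CP-maps with minimal Stinespring representations $(\pi_i,x_i,H_i)$. The GNS-module of $\vp_i$ is the space of operators $\C^d\to H_i$, with $\ip{x,y}=x^*y$. Bimodule maps correspond to the bounded operators $\Phi:H_2\to H_1$ intertwining $\pi_2$ and $\pi_1$. Let $X$ be the space of these intertwiners, and
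\begin{equation*}
 M=M(\vp_1,\vp_2):=\{\ip{x_1,\Phi x_2}:\Phi\in X,\ \norm\Phi\le1\}.
\end{equation*}
This is a compact, convex and balanced subset of the unit ball of $M_d$. By \cite[Section 2.2]{BS} it can be computed from any two GNS-constructions, and $\beta(\vp_1,\vp_2)^2=\min_{z\in M}\norm{2-2\re z}$.

Put $F_n=1-\frac12\beta(\vp_1^{\otimes n},\vp_2^{\otimes n})^2$. For a linear functional $\omega$ on $M_d^{\otimes n}$, let $\norm\omega_{(n)}$ be the maximum of $|\omega|$ on $M(\vp_1^{\otimes n},\vp_2^{\otimes n})$. The following facts are standard; compare \cite{BDR}.

\begin{prop}\label{basic}
\begin{enumerate}
\item[(i)] $F_n=\min\norm\omega_{(n)}$, the minimum being over the states of $M_d^{\otimes n}$.
\item[(ii)] $|\omega(z^{\otimes n})|\le\norm\omega_{(n)}$ for $z\in M$.
\item[(iii)] The seminorms $\norm\cdot_{(n)}$ are permutation invariant, and $\norm{\omega\otimes\omega'}_{(n+k)}\le\norm\omega_{(n)}\norm{\omega'}_{(k)}$.
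\end{enumerate}
In particular $F_\infty=\lim F_n^{1/n}$ exists and equals $\inf F_n^{1/n}$.
\end{prop}

\begin{proof}
Since $2-2\re z\ge0$, we have $F_1=\max_{z\in M}\min_\omega\re\omega(z)$. The minimax theorem gives (i) for $n=1$, and hence for all $n$. For (ii) use the intertwiners $\Phi^{\otimes n}$.

Permutation invariance is clear. Let $\Phi$ be a contractive intertwiner for $n+k$ copies, and slice it in the last $k$ factors with the functional $T\mapsto\omega'(\ip{x_1^{\otimes k},Tx_2^{\otimes k}})$. The result is an intertwiner for $n$ copies. Its norm is at most $\norm{\omega'}_{(k)}$, because slicing $\Phi$ in the first $n$ factors with two unit vectors gives a contractive intertwiner for $k$ copies. This proves (iii). Thus $F_{n+k}\le F_nF_k$, which gives the last statement.
\end{proof}

For a finite dimensional complex vector space $Y$, let $\Pol_n(Y)$ be the space of homogeneous polynomials of degree $n$ on $Y$. We identify $f\in\Pol_n(Y)$ with the permutation invariant functional $\omega$ on $Y^{\otimes n}$ such that $f(y)=\omega(y^{\otimes n})$. Products of polynomials then correspond to symmetrized tensor products of functionals.

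\begin{lem}\label{gelfand}
Fix $n$. Suppose the spaces $\Pol_{nl}(Y)$, $l\ge1$, carry seminorms with $\norm{fg}\le\norm f\norm g$. Call $y\in Y$ \emph{bounded} if $|g(y)|\le\norm g$ for all $g$ in these spaces. Then, for each $f$ in these spaces,
\begin{equation*}
 \lim_{j\to\infty}\norm{f^j}^{1/j}=\max\{|f(y)|:y\text{ is bounded}\}.
\end{equation*}
\end{lem}

\begin{proof}
Give the algebra $\C\oplus\bigoplus_l\Pol_{nl}(Y)$ the sum of the seminorms, and apply Gelfand's spectral radius formula in its Hausdorff completion. The full polynomial ring is integral over this algebra. So every character extends to the full ring, and is evaluation at a point of $Y$.
\end{proof}

\subsection{Gauges}
We abbreviate plurisubharmonic to psh, and count the constant $-\infty$ as psh.

\begin{defn}
A \emph{gauge} on $Y$ is a function $g:Y\to[0,\infty)$ such that $g(\lambda y)=|\lambda|g(y)$ and $\log g$ is psh. In particular $g$ is upper semicontinuous. A \emph{Schwarz gauge} is a gauge $h$ on $M_d$ with $h(1)=1$, $h(z^*)=h(z)$ and
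\begin{equation}\label{schwarz}
 h(z)^2\le h(p)h(p')\quad\text{whenever}\quad\begin{bmatrix}p&z\\z^*&p'\end{bmatrix}\ge0 .
\end{equation}
\end{defn}

Let $V$ be the space of $2d\times d$ matrices. The block matrix in \eqref{schwarz} is positive exactly when $p=a^*a$, $z=a^*b$ and $p'=b^*b$ for some $a,b\in V$. So this is the definition given in the Introduction. From \eqref{schwarz} we get $h(z)\le\norm z$, and $h(p)\le h(p')$ for $0\le p\le p'$.

The norms $\norm\cdot$ and $\norm\cdot_\tau$ are Schwarz gauges. For every state $\omega$ on $M_d^{\otimes n}$, so is
\begin{equation*}
 h_\omega(z):=|\omega(z^{\otimes n})|^{1/n}.
\end{equation*}
The inequality \eqref{schwarz} is preserved by maxima, by weighted geometric means, and by composition with CP-maps.

We need three results from several complex variables. First, if $u$ is psh on $Y$, then $\{u<c\}$ is pseudoconvex, and so the additive Cousin problem is solvable on it \cite[Theorem 5.5.1]{Ho}.

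Second, let $K\subseteq Y$ be compact and balanced, and suppose $|f(y)|\le\max_K|f|$ for all homogeneous polynomials $f$. Then
\begin{equation}\label{hull}
 g(y)\le\max_Kg\quad\text{for every gauge }g.
\end{equation}
Indeed, Cauchy's inequalities give $|f(y)|\le(1+\deg f)\max_K|f|$ for every polynomial $f$, and taking powers removes the factor. So $y$ is in the polynomial hull of $K$, which equals its psh hull \cite[Theorem 4.3.4]{Ho}.

The third result is the following; see also \cite{Va}.

\begin{thm}[\cite{CD}]\label{CDthm}
Let $r(a,b)$ be a polynomial in $(\bar a,b)\in\C^N\times\C^N$, homogeneous of the same positive degree in each variable, with $r(b,a)=\overline{r(a,b)}$. Assume that
\begin{enumerate}
\item[(i)] $r(a,a)>0$ for $a\ne0$;
\item[(ii)] $|r(a,b)|^2<r(a,a)r(b,b)$ for linearly independent $a,b$;
\item[(iii)] the domain $\{a:r(a,a)<1\}$ is strongly pseudoconvex.
\end{enumerate}
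Then for some $l\ge1$ there are holomorphic polynomials $f_j$ with $r(a,b)^l=\sum_j\overline{f_j(a)}f_j(b)$.
\end{thm}

\section{An approximation theorem}
This Section is devoted to the following result.

\begin{thm}\label{approx}
Let $h$ be a Schwarz gauge, let $L\subseteq M_d$ be a compact set on which $h<1$, and let $0<\eps<1$. Then there is a faithful permutation invariant state $\omega$ on some tensor power of $M_d$ such that
\begin{equation*}
 h_\omega<1\ \text{ on }L,\qquad h_\omega(p)\ge(1-\eps)h(p)\ \text{ for all }p\ge0.
\end{equation*}
\end{thm}

We first modify $\log h$ so that a pluriharmonic function touches it from below along the positive cone. Then we turn this local function into a polynomial, and finally we make the polynomial positive.

\subsection{Regularization}
Let $Z=\{z\in M_d:\tau(z)=1\}$, and let $\Sigma$ be the compact set of positive elements of $Z$. Points of $Z$ are written $x+iy$ with $x,y$ Hermitian. Neighbourhoods of $\Sigma$ are taken open in $Z$ and invariant under $z\mapsto z^*$. A \emph{unit vector} of $V$ is an element $a$ with $\tau(a^*a)=1$. For unit vectors $a,b$ and a function $v$ on $M_d$, put
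\begin{equation*}
 t(a,b)=1-|\tau(a^*b)|,\qquad [v](a,b)=2v(a^*b)-v(a^*a)-v(b^*b).
\end{equation*}
Thus \eqref{schwarz} says that $[\log h]\le0$, when $h$ does not vanish on $\Sigma$. The trace satisfies it with room to spare:
\begin{equation}\label{room}
 [\log|\tau|]=2\log(1-t)\le-2t .
\end{equation}

\begin{lem}\label{perturb}
Let $U$ be a neighbourhood of $\Sigma$. There are $t_0,C>0$ with the following property. If $v$ is a real $C^2$ function on $U$ with $v(z^*)=v(z)$, extended by $v(\lambda z)=v(z)$ for $\lambda\ne0$, then
\begin{equation*}
 \big|[v](a,b)\big|\le C\norm v_{C^2(U)}\,t(a,b)\quad\text{whenever }t(a,b)\le t_0 .
\end{equation*}
\end{lem}

\begin{proof}
Multiply $b$ by a phase so that $\tau(a^*b)\ge0$. Then $e=b-a$ satisfies $\tau(e^*e)=2t(a,b)$. If $t_0$ is small, $g(r,s)=v\big((a+re)^*(a+se)\big)$ is defined on $[0,1]^2$, and $|g_{rs}|\le C\norm v_{C^2}\,t(a,b)$ by the chain rule. Since $g(0,1)=g(1,0)$, we have $[v](a,b)=-\iint g_{rs}\,dr\,ds$.
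\end{proof}

\begin{lem}\label{lower}
Let $w$ be a bounded psh function on a neighbourhood of $\Sigma$, with $w(z^*)=w(z)$. Suppose $w(x+iy)$ is of class $C^3$ in $x$, with derivatives bounded uniformly in $x$ and $y$. Then there is a constant $C$ such that, for $x+iy$ near $\Sigma$,
\begin{equation*}
 w(x+iy)\ge w(x)-\tfrac12w''(x)(y,y)-C\norm y_\tau^{7/3},
\end{equation*}
where $w''$ is the Hessian in the variable $x$.
\end{lem}

\begin{proof}
Convolution with radial kernels gives smooth functions decreasing to $w$, which have the same properties and bounds on a smaller neighbourhood. By the Arzel\`a--Ascoli theorem their Hessians at $y=0$ converge too. So we may assume that $w$ is smooth, provided our constants depend only on the neighbourhood and the given bounds.

Let $e$ be Hermitian with $\tau(e)=0$ and $\norm e_\tau=1$, and put $g(r,s)=w(x+(r+is)e)$. Then $g$ is even in $s$, and $g_{ss}\ge-g_{rr}\ge-C$. A bounded function whose second derivative is bounded below is Lipschitz on a smaller interval. Hence $|g(r,s)-g(r,0)|\le C|s|$. Comparing $g_{rr}$ with the second difference quotient of step $|s|^{1/3}$, we get
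\begin{equation*}
 |g_{rr}(0,s)-g_{rr}(0,0)|\le C|s|^{1/3}.
\end{equation*}
Therefore $g_{ss}(0,s)\ge-g_{rr}(0,0)-C|s|^{1/3}$. Now integrate twice, using $g_s(0,0)=0$.
\end{proof}

\begin{prop}\label{regular}
Let $h,L,\eps$ be as in Theorem \ref{approx}. There are a gauge $e^u$ on $M_d$ with $u(z^*)=u(z)$, a number $\delta>0$, a bounded neighbourhood $U$ of $\Sigma$, and a holomorphic polynomial $P$ on $Z$ which is real at Hermitian points, such that:
\begin{enumerate}
\item[(i)] $u\le0$ on $L$, $\ |u(1)|\le\eps$, and $u\ge\log h-\eps$ on $\Sigma$;
\item[(ii)] $[u]\le-\delta t$;
\item[(iii)] $u=P$ on $\Sigma$, and on $\overline U$ the function $u-\re P$ dominates a continuous nonnegative function vanishing only on $\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a small $\delta>0$, and let $u_0=\log\max(h,\delta\norm\cdot)$. Let $\gamma$ be a smooth probability density on the Hermitian matrices, supported in $\{m:0\le m\le1\}$. Define
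\begin{align*}
 u_1(z)&=\int u_0\big(z+\delta\tau(z)m\big)\gamma(m)\,dm,\\
 u_2(z)&=(1-2\delta)u_1(z)+\delta\log\norm z_\tau+\delta\log|\tau(z)| .
\end{align*}
Then $e^{u_2}$ is a gauge, invariant under adjoints. The maps $z\mapsto z+\delta\tau(z)m$ are CP, so $[u_1]\le0$. By \eqref{room}, $[u_2]\le-2\delta t$.

On $Z$, the function $u_1$ is a smooth convolution, in the variable $x$, of a locally bounded function. So $u_2(x+iy)$ is smooth in $x$, with locally bounded derivatives. Let $B$ be an open ball of $Z$ centred at $1$ and containing $\Sigma$. Since $\log\norm z_\tau$ is strictly psh on $Z$, there is $c>0$ such that $u_2-2c\norm z_\tau^2$ is psh on $B$.

Choose a real $\chi\in C_c^\infty(B)$, invariant under adjoints and equal to $1$ near $\Sigma$. On the Hermitian part of $Z$ choose a smooth $\kappa\ge0$ whose zero set is $\Sigma$. As $\Sigma$ is the closure of its interior there, all derivatives of $\kappa$ vanish on $\Sigma$. For a real polynomial $P$ put
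\begin{equation*}
 v(x+iy)=\chi(x+iy)\big(P(x)+\kappa(x)-u_2(x)\big).
\end{equation*}
By scaling $\kappa$ and using the Weierstrass theorem, we can make $\norm v_{C^2}$ as small as we please. Extend $v$ by $v(\lambda z)=v(z)$, and by $0$ where $\tau=0$. Set $u=u_2+v$.

If $\norm v_{C^2}$ is small enough, then $|v|\le\delta$ and $u-c\norm z_\tau^2$ is psh on $B$. Since $v$ has compact support in $B$, it follows that $e^u$ is a gauge. We may also assume $|[v]|\le\delta t$, by Lemma \ref{perturb} for $t\le t_0$ and trivially for $t>t_0$. This gives (ii).

At Hermitian points near $\Sigma$ we have $u=P+\kappa$. Lemma \ref{lower}, applied to $u-c\norm z_\tau^2$, gives
\begin{equation*}
 u(x+iy)\ge P(x)+\kappa(x)-\tfrac12(P''+\kappa'')(x)(y,y)+2c\norm y_\tau^2-C\norm y_\tau^{7/3}.
\end{equation*}
On the other hand $\re P(x+iy)=P(x)-\frac12P''(x)(y,y)+O(\norm y_\tau^4)$. Hence $u-\re P\ge\kappa(x)+c\norm y_\tau^2$ near $\Sigma$, which is (iii).

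Finally, upper semicontinuity gives $\vartheta\in(0,1)$ with $h\le\vartheta$ near $L$. So $u\le\log\vartheta+O(\delta)$ on $L$. For $p\ge0$ we have $u_1(p)\ge\log h(p)$ by monotonicity, and $\norm p_\tau\ge\tau(p)\ge h(p)/d$. So $u\ge\log h-O(\delta)$ on $\Sigma$. Also $0\le u_1(1)\le\delta$. Thus (i) holds if $\delta$ was chosen small enough.
\end{proof}

\subsection{From gauges to states}
\begin{proof}[Proof of Theorem \ref{approx}]
We may assume that $L$ is closed under adjoints. Choose $\sigma>1$ with $h<1$ on $\sigma L$, and $\eps'\in(0,1)$ with $e^{\eps'}<\sigma$ and $e^{-2\eps'}>1-\eps$. Apply Proposition \ref{regular} to $h$, $\sigma L$ and $\eps'$.

\emph{Step 1: a Cousin problem.} Let $\Gamma=\{\lambda z:\lambda\ne0,\ z\in U\}$. Define
\begin{equation*}
 K(z)=\tau(z)\,e^{P(z/\tau(z))}\ \text{ for }z\in\Gamma,\qquad K(z)=0\ \text{ for }z\notin\Gamma .
\end{equation*}
Then $K(\lambda z)=\lambda K(z)$ and $K(z^*)=\overline{K(z)}$, and $K$ is holomorphic on $\Gamma$. By (iii), $|K|\le e^u$ everywhere and $K=e^u$ on positive matrices. Take a neighbourhood $U'$ of $\Sigma$ with $\overline{U'}\subseteq U$. Again by (iii), there is $\eta>0$ such that
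\begin{equation}\label{gap}
 |K(z)|\le e^{u(z)-3\eta}\quad\text{unless $z$ is a multiple of a point of }U'.
\end{equation}

Put $\Omega=\{u<3\eta\}$ and $D=\{z\in\Omega:K(z)=1\}$. By \eqref{gap}, $D$ is the intersection of $\Omega$ with the compact set $\{z/K(z):z\in\overline{U'}\}$. So $\Omega\setminus D$ and $\Omega\cap\Gamma$ form an open cover of the pseudoconvex set $\Omega$, and $1/(1-K)$ is holomorphic on their intersection. Solving the Cousin problem, we get a holomorphic function $G$ on $\Omega\setminus D$ such that
\begin{equation*}
 J:=G-\frac1{1-K}
\end{equation*}
extends holomorphically across $D$ to $\Omega\cap\Gamma$.

The function $J$ is locally bounded on $\Omega$. Indeed, near a point of $\Omega\setminus\Gamma$ the function $G$ is holomorphic and $|K|$ stays below a constant less than $1$. This follows from \eqref{gap} at nonzero points, and from $|K|\le e^u$ at $0$. Moreover, the restriction of $J$ to each complex line through $0$ is holomorphic. For either the line misses $\Gamma$, or all its nonzero points lie in $\Gamma$, and in both cases $K$ is linear on it.

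\emph{Step 2: polynomials.} By upper semicontinuity there is a neighbourhood $U''\subseteq U'$ of $\Sigma$ with $u\le\re P+\eta$ on $\overline{U''}$. Consider the compact set
\begin{equation*}
 L'=\sigma L\ \cup\ \Big\{\frac z{K(z)}:z\in\overline{U''}\Big\}\ \cup\ \Big\{\frac{a^*b}{\sqrt{K(a^*a)K(b^*b)}}:a,b\text{ unit vectors}\Big\}.
\end{equation*}
It is closed under adjoints, and $u\le\eta$ on it by (i) and (ii). So $\{\lambda z:z\in L',\ |\lambda|\le e^\eta\}$ is a compact subset of $\Omega$.

Let $G=\sum G_n$ be the expansion of $G$ at $0$ into homogeneous polynomials. For $n\ge1$, the $n$-th Taylor coefficient of $\lambda\mapsto J(\lambda z)$ is $G_n(z)-K(z)^n$. Put $R_n(z)=\frac12\big(G_n(z)+\overline{G_n(z^*)}\big)$. Then $R_n\in\Pol_n(M_d)$ and $R_n(z^*)=\overline{R_n(z)}$. Cauchy's inequality gives
\begin{equation}\label{close}
 |R_n(z)-K(z)^n|\le Ce^{-n\eta}\qquad(z\in L',\ n\ge1).
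\end{equation}

\emph{Step 3: a strict Schwarz inequality.} By \eqref{close}, $R_n/K^n\to1$ uniformly on $U''$. So $R_n>0$ on $\Sigma$ for large $n$, and $v_n=\log|R_n/K^n|$ tends to $0$ in $C^2$ on a smaller neighbourhood of $\Sigma$. Let $t_0$ be given by Lemma \ref{perturb} for that neighbourhood. We claim that, for large $n$ and all unit vectors $a,b$,
\begin{equation}\label{strict}
 \frac{|R_n(a^*b)|^2}{R_n(a^*a)R_n(b^*b)}\le e^{-t(a,b)} .
\end{equation}
Note that $[\log|K|]\le[u]\le-\delta t$. If $t\le t_0$, the logarithm of the left side of \eqref{strict} is
\begin{equation*}
 n[\log|K|]+[v_n]\le(-n\delta+o(1))\,t.
\end{equation*}
If $t>t_0$, then by \eqref{close} the left side is at most $(1+o(1))(e^{-n\delta t_0/2}+Ce^{-n\eta})^2$, which tends to $0$. Both estimates are uniform in $a,b$, and so the claim follows.

\emph{Step 4: positivity.} Fix a large $n$, and put $r(a,b)=R_n(a^*b)$ for $a,b\in V$. Conditions (i) and (ii) of Theorem \ref{CDthm} hold by Step 3. For $a\ne0$ and $b=a+\zeta e$ with $\zeta\to0$,
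\begin{equation*}
 \log\frac{r(a,a)r(b,b)}{|r(a,b)|^2}=|\zeta|^2\Lambda_a(e)+O(|\zeta|^3),
\end{equation*}
where $\Lambda_a$ is the Levi form of $\log r(a,a)$. By \eqref{strict}, $\Lambda_a(e)>0$ unless $e\in\C a$. The radial direction is transversal to the hypersurface $r(a,a)=1$, so condition (iii) holds as well. Hence $r^l$ is a positive semidefinite kernel for some $l$.

Let $\omega$ be the permutation invariant functional on $M_d^{\otimes nl}$ corresponding to $(R_n/R_n(1))^l$. The elements $a^{\otimes nl}$, $a\in M_d$, span the $C^*$-algebra of permutation invariant elements, and positivity of the kernel shows that $\omega$ is positive on this algebra. Being invariant, $\omega$ is a state on $M_d^{\otimes nl}$, and $h_\omega=|R_n/R_n(1)|^{1/n}$.

By \eqref{close}, $|R_n|\le1+C$ on $\sigma L$, while $R_n^{1/n}\to e^u$ uniformly on $\Sigma$. So, as $n\to\infty$,
\begin{equation*}
 h_\omega\le(1+o(1))\,e^{\eps'}/\sigma\ \text{ on }L,\qquad h_\omega\ge(1-o(1))\,e^{-2\eps'}h\ \text{ on }\Sigma .
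\end{equation*}
For large $n$ both required inequalities hold with a margin. They survive when $\omega$ is mixed with a small multiple of the trace, which makes it faithful.
\end{proof}

\section{Bures distance: tensor powers}
\subsection{The rate}
\begin{thm}\label{main}
Let $\A$ be a unital $C^*$-algebra and let $\vp_1,\vp_2:\A\to M_d$ be unital CP-maps. Then
\begin{equation*}
 \lim_{n\to\infty}\Big(1-\tfrac12\,\beta(\vp_1^{\otimes n},\vp_2^{\otimes n})^2\Big)^{1/n}=\inf_h\ \max_{z\in M(\vp_1,\vp_2)}h(z),
\end{equation*}
where the infimum is over all Schwarz gauges on $M_d$. In particular, the rate depends only on the set $M(\vp_1,\vp_2)$.
\end{thm}

\begin{proof}
If $\omega$ attains the minimum in Proposition \ref{basic}(i), then $h_\omega\le F_n^{1/n}$ on $M$ by part (ii). So the infimum is at most $F_\infty$.

Conversely, suppose that a Schwarz gauge is less than $c$ on $M$. Theorem \ref{approx}, with $L=M/c$, gives a permutation invariant state $\omega$ on some $M_d^{\otimes n}$ with $h_\omega<c$ on $M$. Let $R$ be its polynomial. Then $R^j$ corresponds to the symmetrization of $\omega^{\otimes j}$, which is a state. So $F_{nj}\le\norm{R^j}_{(nj)}$.

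By Proposition \ref{basic}(iii), Lemma \ref{gelfand} applies to the seminorms $\norm\cdot_{(l)}$ on the spaces $\Pol_l(M_d)$, $l\ge1$. A bounded point $z$ satisfies $|f(z)|\le\max_M|f|$ for all linear $f$, and so $z\in M$ by the Hahn--Banach theorem. Therefore
\begin{equation*}
 F_\infty^{\,n}\le\lim_j\norm{R^j}_{(nj)}^{1/j}\le\max_M|R|<c^n.\qedhere
\end{equation*}
\end{proof}

The condition in the next result was introduced in \cite{DGLL}. Its sufficiency is known \cite{SHW}, and the point is its necessity.

\begin{cor}\label{zero}
$F_\infty(\vp_1,\vp_2)>0$ if and only if $M(\vp_1,\vp_2)$ contains a positive invertible matrix.
\end{cor}

\begin{proof}
If $p\in M$ and $p\ge\lambda>0$, then $h(p)\ge\lambda$ for every Schwarz gauge $h$.

Suppose there is no such $p$. Then there is none in the linear span $S$ of $M$. Considering a positive element of $S$ of maximal rank, we find a unit vector $\xi\in\C^d$ annihilated by all positive elements of $S$. Put $\psi(z)=\ip{\xi,z\xi}$ and fix $\delta>0$. Let $\chi(z)\in[0,1]$ be a smooth function of $|\psi(z)|^2/\norm z_\tau^2$ which is nonzero exactly when $|\psi(z)|<\delta\norm z_\tau$. With distances taken in $\norm\cdot_\tau$, define for $z\ne0$
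\begin{equation*}
 s(z)=\frac{\dist(z,S)^2}{\norm z_\tau^2}+\chi(z),\qquad v(z)=\tfrac14\log\big(s(z)s(z^*)\big).
\end{equation*}
Since $s>0$ on $\Sigma$, the function $v$ is smooth near $\Sigma$. Also $v\le\frac12\log2$ everywhere. So $[v]\le Ct$ for some $C$, by Lemma \ref{perturb}. By \eqref{room}, for small $\eta\in(0,\frac13)$ the function
\begin{equation*}
 k(z)=|\psi(z)|^{1/3}\,\norm z_\tau^{1/3}\,|\tau(z)|^{1/3}\,e^{\eta v(z)},\qquad k(0)=0,
\end{equation*}
satisfies \eqref{schwarz}, and $k(1)\ge\frac12$.

Put $h=\max(k,2\delta^{1/3}\norm\cdot)$. On the open set $|\psi(z)|>\delta\norm z_\tau$ the function $k$ is a weighted geometric mean of seminorms, so $\log k$ is psh there. On the open set $|\psi(z)|<2\delta\norm z_\tau$ we have $h=2\delta^{1/3}\norm\cdot$. Hence $h/h(1)$ is a Schwarz gauge. If $z\in S$ and $\chi(z)=0$, then $k(z)=0$. So $h=2\delta^{1/3}\norm\cdot$ on all of $S$, and Theorem \ref{main} gives $F_\infty\le4\delta^{1/3}$. As $\delta$ is arbitrary, $F_\infty=0$.
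\end{proof}

\subsection{Examples}
\begin{eg}
The fidelity can decay faster than every exponential without ever vanishing. Let $a_1=\diag(1,1,0)$, $a_2=\diag(i,-i,1)$ and $c=(1-\frac14a_1a_1^*-\frac14a_2a_2^*)^{1/2}$. Define $\vp_i:M_3\oplus M_3\to M_3$ by
\begin{equation*}
 \vp_1(a\oplus b)=\tfrac14(a_1aa_1^*+a_2aa_2^*)+cbc,\qquad\vp_2(a\oplus b)=a .
\end{equation*}
Then $M=\{\frac12(\lambda a_1+\mu a_2):|\lambda|^2+|\mu|^2\le1\}$. The numbers $\mu$ and $\lambda\pm i\mu$ cannot all be positive, so $F_\infty=0$ by Corollary \ref{zero}. On the other hand $z=\frac14(a_1+a_2/n)$ lies in $M$, and its eigenvalues have arguments in $[-1/n,1/n]$. Hence $\re z^{\otimes n}\ge(4n)^{-n}\cos1$, and $F_n\ge(4n)^{-n}\cos1>0$ for all $n$.
\end{eg}

\begin{eg}
Fix $0<\theta\le\pi/2$ and let $w=\diag(1,e^{i\theta})$. For $0<\eps\le\frac12$ consider the noisy automorphisms of $M_2$ given by
\begin{equation*}
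 \vp_1(a)=(1-\eps)a+\eps\tau(a)1,\qquad\vp_2(a)=(1-\eps)w^*aw+\eps\tau(a)1 .
\end{equation*}
We show that, with constants $c,C>0$ depending only on $\theta$,
\begin{equation*}
 c\,\eps^{\theta/2\pi}\le F_\infty(\vp_1,\vp_2)\le C\,\eps^{\theta/2\pi}.
\end{equation*}
From the obvious Kraus operators we see that each point of $M$ is within $2\sqrt\eps$ of some $\lambda w$ with $|\lambda|\le1$. We also see that $\frac14\diag(1,\zeta)\in M$ whenever $|\zeta-e^{i\theta}|\le\sqrt\eps$.

Put $\nu=\pi/\theta$, and define $h(z)=|z_{11}|\,g(z_{22}/z_{11})$, extended by continuity, where
\begin{equation*}
 2g(\zeta)^\nu=\begin{cases}|1+\zeta^\nu|&\text{if }|\arg\zeta|\le2\theta,\\ 1+|\zeta|^\nu&\text{otherwise.}\end{cases}
\end{equation*}
The two expressions agree to first order on the rays $\arg\zeta=\pm2\theta$, so $\log g$ is subharmonic (compare \cite{BE}). Further $2h(z)^\nu\le|z_{11}|^\nu+|z_{22}|^\nu$, with equality for $z\ge0$, and this gives \eqref{schwarz}. So $h$ is a Schwarz gauge. It behaves like a GHZ state on $\nu$ copies, although $\nu$ need not be an integer. Since $h^\nu$ is locally Lipschitz and $h(w)=0$, Theorem \ref{main} gives the upper bound.

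For the lower bound let $\omega$ be a state on $M_2^{\otimes n}$. The polynomial $f(\zeta)=\omega(\diag(1,\zeta)^{\otimes n})$ has nonnegative coefficients, degree at most $n$, and $f(1)=1$. By Obrechkoff's inequality \cite{Ob}, it has at most $2ns/\pi$ nonzero roots with $|\arg\zeta|\le s$. As the roots are symmetric about the real axis, at most $n(\theta+2r)/\pi$ of them lie in the disc $|\zeta-e^{i\theta}|\le r$ when $r<\sin\theta$. Let $m(r)$ be the mean of $\frac1n\log|f|$ on the boundary of this disc. Jensen's formula gives
\begin{equation*}
 m(3)-m(r)\le\frac\theta\pi\log\frac1r+C\qquad(0<r\le1).
\end{equation*}
Since $f(1)=1$ and $|f|\le4^n$ on the disc of radius $3$, the Poisson inequality gives $m(3)\ge-C$. Taking $r=\sqrt\eps$, we get $\max_Mh_\omega\ge c\,\eps^{\theta/2\pi}$. Now use Proposition \ref{basic}.
\end{eg}

\section{R\'enyi divergences of order less than one}
From now on $\A=M_m$, so that $X$ is finite dimensional. Given a state $\omega$ on $M_d$, choose a purification $\xi\in\C^d\otimes\C^d$. Let $\rho_i$ be the density matrix of the state $\ip{\xi,(\vp_i\otimes\mathrm{id})(\cdot)\xi}$. We treat three cases together. In each we specify a number $N(\omega)$, a parameter $\theta\in(0,1)$, and two maps $p_0,p_1$ from $X$ to the positive cone of $M_d$. Schatten norms are denoted by $\norm\cdot_{S_r}$.
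\begin{equation*}
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c|c}
 &N(\omega)&\theta&p_0(\Phi)&p_1(\Phi)\\\hline
 \text{Petz, }0<\alpha<1&(\Tr\rho_1^\alpha\rho_2^{1-\alpha})^{1/2}&\alpha&\ip{\Phi^*x_1,\Phi^*x_1}&\ip{\Phi x_2,\Phi x_2}\\
 \text{sandwiched, }\frac12<\alpha<1&\norm{\rho_1^{1/2}\rho_2^{(1-\alpha)/2\alpha}}_{S_{2\alpha}}&2-\frac1\alpha&\norm\Phi^2\,1&\ip{\Phi x_2,\Phi x_2}\\
 \text{Bures, }\alpha=\frac12&\norm{\rho_1^{1/2}\rho_2^{1/2}}_{S_1}&\frac12&\norm\Phi^2\,1&\norm\Phi^2\,1
\end{array}
\end{equation*}
For states on $M_d^{\otimes n}$ we use $\vp_i^{\otimes n}$ in place of $\vp_i$. As $N$ is multiplicative on product states, the limit
\begin{equation*}
 N_\infty:=\lim_n\ \min_\omega N(\omega)^{1/n}=\inf_{n,\omega}N(\omega)^{1/n}
\end{equation*}
exists. The regularized R\'enyi divergence of the two channels is $\frac2{\alpha-1}\log N_\infty$ in the first case, and $\frac{2\alpha}{\alpha-1}\log N_\infty$ in the other two.

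The infimum may be restricted to faithful permutation invariant states. Indeed, a purification of the symmetrization of $\omega$ lets one measure which permutation was applied. So symmetrizing does not increase $N$, by data processing \cite{Pe,FL}. Moreover $N$ is continuous.

\begin{defn}
For a Schwarz gauge $h$ and $j=0,1$, put $k_j^h(\Phi)=h(p_j(\Phi))^{1/2}$. Let $k_\theta^h$ be the pointwise supremum of all gauges $g$ on $X$ which satisfy
\begin{equation}\label{admissible}
 g\le\min\big(s^{-\theta}k_0^h,\ s^{1-\theta}k_1^h\big)
\end{equation}
for some $s>0$. Let $\mathcal N(h)\in[0,\infty]$ be the least constant such that
\begin{equation*}
 h(\ip{x_1,\Phi x_2})\le\mathcal N(h)\,k_\theta^h(\Phi)\qquad(\Phi\in X).
\end{equation*}
We call $h$ \emph{regular} if its restriction to $\Sigma$ is continuous and strictly positive.
\end{defn}

In the Bures case $k_\theta^h=\norm\cdot$ and $\mathcal N(h)=\max_Mh$. To handle the other cases we express $N(\omega)$ through intertwiners. Interpolation below means complex interpolation of finite dimensional spaces. It commutes isometrically with duality, and with restriction to the range of a common contractive projection \cite{BL}.

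\begin{lem}\label{interp}
Let $\omega$ be a faithful state on $M_d$. Then $N(\omega)$ is the norm of the functional $\Phi\mapsto\omega(\ip{x_1,\Phi x_2})$, when $X$ is given the norm interpolated, with parameter $\theta$, between $\omega(p_0(\Phi))^{1/2}$ and $\omega(p_1(\Phi))^{1/2}$.
\end{lem}

\begin{proof}
Write $H_i=\C^m\otimes\C^{r_i}$ and $\Phi=1\otimes w$. Regard $(x_i\otimes1)\xi$ as an $r_i\times md$ matrix $A_i$, so that $A_i^*A_i$ is the transpose of $\rho_i$. By minimality and faithfulness, $\lambda_i=A_iA_i^*$ is invertible. Thus $A_i=\lambda_i^{1/2}U_i$ with coisometries $U_i$, and our functional is $w\mapsto\Tr(w\lambda_2^{1/2}U_2U_1^*\lambda_1^{1/2})$. Moreover
\begin{equation*}
 \omega(\ip{\Phi^*x_1,\Phi^*x_1})=\norm{\lambda_1^{1/2}w}_{S_2}^2,\qquad\omega(\ip{\Phi x_2,\Phi x_2})=\norm{w\lambda_2^{1/2}}_{S_2}^2 .
\end{equation*}
By interpolation of weighted Hilbert and Schatten norms \cite{BL,Ko}, the interpolated norms in the three cases are
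\begin{equation*}
 \norm{\lambda_1^{(1-\theta)/2}w\lambda_2^{\theta/2}}_{S_2},\qquad\norm{w\lambda_2^{\theta/2}}_{S_{2/\theta}},\qquad\norm w .
\end{equation*}
The corresponding norms of the functional are
\begin{equation*}
 \norm{\lambda_2^{(1-\theta)/2}U_2U_1^*\lambda_1^{\theta/2}}_{S_2},\quad\norm{\lambda_2^{(1-\theta)/2}U_2U_1^*\lambda_1^{1/2}}_{S_{2/(2-\theta)}},\quad\norm{\lambda_2^{1/2}U_2U_1^*\lambda_1^{1/2}}_{S_1}.
\end{equation*}
For $s>0$, the matrix $U_i^*\lambda_i^sU_i$ is the transpose of $\rho_i^s$. So these are the entries of the table.
\end{proof}

In particular $N_\infty=F_\infty$ in the Bures case.

\begin{prop}\label{onestate}
If $\omega$ is a faithful permutation invariant state on $M_d^{\otimes n}$, then $\mathcal N(h_\omega)\le N(\omega)^{1/n}$, and
\begin{equation*}
 N_\infty\le\max\{h_\omega(\ip{x_1,\Phi x_2}):\Phi\in\widehat K(h_\omega)\}.
\end{equation*}
Here, for a regular $h$, we put $K_j(h)=\{k_j^h\le1\}$, and $\widehat K(h)$ is the compact set of all $\Phi\in X$ such that
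\begin{equation*}
 |g(\Phi)|\le\Big(\max_{K_0(h)}|g|\Big)^{1-\theta}\Big(\max_{K_1(h)}|g|\Big)^\theta\quad\text{for every homogeneous polynomial }g.
\end{equation*}
\end{prop}

\begin{proof}
By minimality, $p_j(\Phi)\ne0$ for $\Phi\ne0$. So the sets $K_j(h)$, and hence $\widehat K(h)$, are indeed compact. Put $h=h_\omega$, which is regular, and let $\omega_l$ be the symmetrization of $\omega^{\otimes l}$.

Lemma \ref{interp}, applied to $\omega_l$, gives two permutation invariant norms on $X^{\otimes nl}$. Restrict them to the space $\Sym^{nl}X$ of symmetric tensors. Let $\norm\cdot_0,\norm\cdot_1$ be the dual norms on $\Pol_{nl}(X)$, and let $\norm\cdot_\theta$ be interpolated between them. Since symmetrization is a contractive projection,
\begin{equation}\label{Nl}
 N(\omega_l)=\norm{f^l}_\theta,\qquad\text{where }f(\Phi)=\omega(\ip{x_1,\Phi x_2}^{\otimes n}).
\end{equation}
For $j=0,1$, evaluation at $\Phi$ has norm $k_j^h(\Phi)^{nl}$ on $(\Pol_{nl}(X),\norm\cdot_j)$.

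On symmetric tensors, $\omega_l$ and $\omega^{\otimes l}$ define the same norms. So each of the two norms on $\Sym^{n(l+l')}X$ is the restriction of a Hilbert or spatial tensor norm on $\Sym^{nl}X\otimes\Sym^{nl'}X$. Hence $\norm\cdot_0$ and $\norm\cdot_1$ are submultiplicative. By bilinear interpolation, so is $\norm\cdot_\theta$.

For $g\in\Pol_{nl}(X)$ the gauge $|g|^{1/nl}$ is at most $\norm g_j^{1/nl}k_j^h$ for $j=0,1$. The definition of $k_\theta^h$ therefore gives
\begin{equation*}
 |g(\Phi)|\le\norm g_0^{1-\theta}\norm g_1^\theta\,k_\theta^h(\Phi)^{nl}.
\end{equation*}
Let $D_l=\dim\Pol_{nl}(X)$. By John's theorem, each $\norm\cdot_j$ is within a factor $\sqrt{D_l}$ of a Hilbert norm. Expand $f^l=\sum_ig_i$ in a basis which is orthogonal for both Hilbert norms. Then $\sum_i\norm{g_i}_0^{1-\theta}\norm{g_i}_1^\theta\le D_l\norm{f^l}_\theta$. Since $N(\omega_l)\le N(\omega)^l$, we get from \eqref{Nl} that
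\begin{equation*}
 |f(\Phi)|^l\le D_l\,N(\omega)^l\,k_\theta^h(\Phi)^{nl}.
\end{equation*}
As $D_l$ grows polynomially in $l$, the first inequality follows.

For the second we use Lemma \ref{gelfand}. Points bounded for $\norm\cdot_j$ lie in $K_j(h)$. Hence $\lim_i\norm{g^i}_j^{1/i}\le\max_{K_j(h)}|g|$ for $j=0,1$. If $\Phi$ is bounded for $\norm\cdot_\theta$, then for $g\in\Pol_{nl}(X)$,
\begin{equation*}
 |g(\Phi)|\le\norm{g^i}_\theta^{1/i}\le\norm{g^i}_0^{(1-\theta)/i}\norm{g^i}_1^{\theta/i}.
\end{equation*}
Let $i\to\infty$, and apply the result to the $n$-th power of an arbitrary homogeneous polynomial. This shows that $\Phi\in\widehat K(h)$. Thus $N_\infty^n\le\lim_l\norm{f^l}_\theta^{1/l}\le\max_{\widehat K(h)}|f|$.
\end{proof}

\begin{thm}\label{renyi}
Let $\vp_1,\vp_2:M_m\to M_d$ be unital CP-maps. In each of the three cases,
\begin{equation*}
 N_\infty=\inf\{\mathcal N(h):h\text{ is a regular Schwarz gauge on }M_d\}.
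\end{equation*}
\end{thm}

\begin{proof}
The infimum is at most $N_\infty$, by the first inequality of Proposition \ref{onestate}.

Conversely, let $h$ be regular and let $c>\mathcal N(h)$. For $s>0$ put $K=s^\theta K_0(h)\cup s^{\theta-1}K_1(h)$. If $\Phi\in\widehat K(h)$, then $|g(\Phi)|\le\max_K|g|$ for all homogeneous polynomials $g$. A gauge satisfying \eqref{admissible} is at most $1$ on $K$, and hence at $\Phi$ by \eqref{hull}. So $k_\theta^h\le1$ on $\widehat K(h)$. Consequently $h<c$ on the compact set
\begin{equation*}
 L=\{\ip{x_1,\Phi x_2}:\Phi\in\widehat K(h)\}.
\end{equation*}
By Theorem \ref{approx} there is a faithful permutation invariant state $\omega$ with $h_\omega<c$ on $L$ and $h_\omega\ge(1-\eps)h$ on positive matrices. The latter inequality gives $\widehat K(h_\omega)\subseteq(1-\eps)^{-1/2}\widehat K(h)$. By Proposition \ref{onestate}, $N_\infty\le(1-\eps)^{-1/2}c$. Now let $\eps\to0$.
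\end{proof}

\section{Computation of the rates}
Every input state gives an upper bound for $N_\infty$. We now turn Theorem \ref{renyi} into a complete system of lower bounds, each of which can be checked in finitely many steps.

Call the pair $(\vp_1,\vp_2)$ \emph{spanning} if $M(\vp_1,\vp_2)$ spans $M_d$. If $\vp_1(a)=\sum b_i^*ab_i$ and $\vp_2(a)=\sum c_j^*ac_j$, this means that the products $b_i^*c_j$ span $M_d$. It holds if one of the maps has full Kraus rank, and so on an open dense set of pairs.

For a nonempty open balanced set $O$ in a finite dimensional space, define
\begin{equation*}
 \mathcal D_n(O)=\{f(0):f\text{ is a polynomial of degree}\le n\text{ with }f(\zeta)\in O\text{ for }|\zeta|=1\}.
\end{equation*}
This is an open balanced set containing $O$. Let $O^{[n]}$ be the result of applying $\mathcal D_n$ to $O$ a total of $n$ times. By the maximum principle, a gauge which is less than $1$ on $O$ is less than $1$ on $O^{[n]}$. In the other direction we have the following standard fact.

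\begin{lem}\label{disc}
If $\mathcal D_n(O)=O$ for all $n$, then the Minkowski functional $g$ of $O$ is a gauge.
\end{lem}

\begin{proof}
The function $g$ is upper semicontinuous, and $O=\{g<1\}$. Let $Q$ be a scalar polynomial with $\log g(y+\zeta y')<\re Q(\zeta)$ for $|\zeta|=1$. Then $e^{-Q(\zeta)}(y+\zeta y')$ maps the unit circle into $O$, and so does its Taylor polynomial of high degree. Hence $\log g(y)<\re Q(0)$. Taking the infimum over $Q$ gives the sub-mean value inequality.
\end{proof}

Fix a spanning pair and $q>0$. We define an increasing sequence of sets $O_n=O_n(q)\subseteq M_d$, starting with the open unit ball $O_0$. Given $O_n$, put $B_{j,n}=\{\Phi\in X:p_j(\Phi)\in O_n\}$ and
\begin{equation*}
 C_n=\bigcap_{s>0}\big(s^\theta B_{0,n}\cup s^{\theta-1}B_{1,n}\big)^{[n]} .
\end{equation*}
Let $O_{n+1}$ be the union of the following sets:
\begin{enumerate}
\item[(a)] $\mathcal D_n(O_n)$;
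\item[(b)] $\{z^*:z\in O_n\}$;
\item[(c)] the set of $z$ such that $\begin{bmatrix}p&z\\z^*&p'\end{bmatrix}\ge0$ for some $p,p'\in O_n$;
\item[(d)] $\{q^{-1}\ip{x_1,\Phi x_2}:\Phi\in C_n\}$.
\end{enumerate}
In the Bures case $C_n$ is the open unit ball of $X$, and (d) is simply the interior of $q^{-1}M$.

All these sets are balanced and open. For (c), add a small multiple of the identity to $p$ and $p'$. For (d), note that the pairs $(\Phi,s)$ with $\Phi\in(s^\theta B_{0,n}\cup s^{\theta-1}B_{1,n})^{[n]}$ form an open set. This set contains all pairs with $\norm\Phi<\max(s^\theta,s^{\theta-1})$. So, locally in $\Phi$, only a compact range of $s$ matters, and $C_n$ is open. Its image is open because the pair is spanning.

\begin{thm}\label{dual}
For a spanning pair, in each of the three cases,
\begin{equation*}
 N_\infty=\sup\{q>0:1\in O_n(q)\text{ for some }n\}>0 .
\end{equation*}
\end{thm}

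\begin{proof}
Choose $\Phi_0\in X$ with $\ip{x_1,\Phi_0x_2}=1$. If $q\norm{\Phi_0}<1$, then $1\in O_1(q)$. So the supremum is positive.

Suppose $q>N_\infty$. By Theorem \ref{renyi} there is a Schwarz gauge $h$ with $\mathcal N(h)<q$. If $h<1$ on $O_n$, then $k_\theta^h\le1$ on $C_n$ by the maximum principle, and so $h<1$ on each of the sets (a)--(d). By induction, $1\notin O_n(q)$ for all $n$.

Conversely, suppose that $1\notin O:=\bigcup_nO_n(q)$. We show that $N_\infty\le q$. Let $h$ be the Minkowski functional of $O$. Each compact subset of $O$ lies in some $O_n$, so $h$ is a gauge by (a) and Lemma \ref{disc}. We have $h(1)=1$. By (b) and (c), $h$ is a Schwarz gauge.

For $s>0$, let $g_s$ be the Minkowski functional of $\bigcup_n(s^\theta B_{0,n}\cup s^{\theta-1}B_{1,n})^{[n]}$. By Lemma \ref{disc} it is a gauge, and it satisfies \eqref{admissible}. If $k_\theta^h(\Phi)<1$, then $g_s(\Phi)<1$ for every $s$. Since only a compact range of $s$ matters, $\Phi\in C_n$ for some $n$. By (d), $h(\ip{x_1,\Phi x_2})<q$. Hence $\mathcal N(h)\le q$.

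It remains to make $h$ regular. For $\eta>0$ consider the Schwarz gauge
\begin{equation*}
 h'(z)=\frac{h(z+\eta\tau(z)1)}{1+\eta}.
\end{equation*}
Being monotone and homogeneous, $h$ is continuous and strictly positive on the positive invertible matrices. So $h'$ is regular. Put $c=\norm{\Phi_0}^2$, and define a linear map on $X$ by
\begin{equation*}
 T\Phi=\Phi+\eta\,\tau(\ip{x_1,\Phi x_2})\,\Phi_0 .
\end{equation*}
In all cases $|\tau(\ip{x_1,\Phi x_2})|^2\le\tau(p_j(\Phi))$ and $p_j(\Phi_0)\le c$. We also have $p_j(\Phi+\Psi)\le(1+r)p_j(\Phi)+(1+r^{-1})p_j(\Psi)$ for $r>0$. Taking $r=c\eta$, we get
\begin{equation*}
 p_j(T\Phi)\le(1+c\eta)\big(p_j(\Phi)+\eta\tau(p_j(\Phi))1\big).
\end{equation*}
Thus $k_j^h\circ T\le\sqrt{(1+c\eta)(1+\eta)}\,k_j^{h'}$ for $j=0,1$. The same inequality follows for $k_\theta$, because the composition of a gauge with $T$ is a gauge. Therefore
\begin{equation*}
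 h'(\ip{x_1,\Phi x_2})=\frac{h(\ip{x_1,(T\Phi)x_2})}{1+\eta}\le q\sqrt{1+c\eta}\;k_\theta^{h'}(\Phi).
\end{equation*}
By Theorem \ref{renyi}, $N_\infty\le q\sqrt{1+c\eta}$. Now let $\eta\to0$.
\end{proof}

\begin{cor}\label{compute}
There is an algorithm with the following behaviour. Its input is a spanning pair, given by Kraus operators with algebraic entries, and rational numbers $\alpha$ and $\eps>0$. It returns, each to within $\eps$, the rate $F_\infty$, the regularized Petz divergence if $0<\alpha<1$, and the regularized sandwiched divergence if $\frac12\le\alpha<1$.
\end{cor}

\begin{proof}
Enumerating the states with rational density matrices gives upper bounds converging to $N_\infty$. For rational $q$ and $\theta$, the statement $1\in O_n(q)$ is a first order sentence over the real algebraic numbers. It is therefore decidable, by the Tarski--Seidenberg theorem. By Theorem \ref{dual}, enumerating the pairs $(q,n)$ gives lower bounds converging to $N_\infty$. As $N_\infty>0$, we may run both searches until the logarithms of the bounds are as close as required.
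\end{proof}

\begin{rmk}
Suppose two channels are tested by repeating a fixed entangled input block of any length. By \cite{ANSV}, the best Chernoff and Hoeffding exponents of such tests are determined by the regularized Petz divergences, and hence by Theorem \ref{renyi}. For unrestricted parallel tests with equal priors, the least error probability lies between $F_n^2/4$ and $F_n/2$ \cite{FG}. So Corollary \ref{zero} decides exactly when it decays faster than every exponential, but Theorem \ref{main} determines its exponent only to within a factor of two. We claim no bound on the running time in Corollary \ref{compute}, and we do not know whether the spanning hypothesis can be dropped there.
\end{rmk}

\end{document}
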